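# Computing the T-Count Is Hard Already on Six Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that computing the T-count of an $n$-qubit Clifford+T unitary is NP-hard under randomized reductions, for every fixed $n\ge 6$. The unitary may be given by its full matrix, and a T-count $k$ remains hard to approximate within additive error $k^{1/3-\varepsilon}$. Hence, unless NP = ZPP, no algorithm computes the T-count in time polynomial in the dimension and the T-count. This answers a question of Gosset, Kliuchnikov, Mosca and Russo. We first encode a circle graph in a unitary that has a short circuit whenever the graph is 4-colourable. We then show that, for almost all random choices in the encoding, a short circuit exists only in that case.

## 1 Introduction

Fault-tolerant quantum computations are commonly compiled to the Clifford+T gate set. In the usual error-correcting codes a $T$ gate costs far more than a Clifford gate. The standard measure of cost is therefore the *T-count*, the least number of $T$ gates in a circuit for a given unitary. The unitaries with exact Clifford+T circuits are known, and a circuit for one can be constructed from its matrix [4]. Finding the cheapest circuit has proved much more difficult.

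We study ancilla-free exact synthesis when the matrix is small enough to be written down. On one qubit, T-optimal circuits can be computed efficiently [10, 13]. On $n$ qubits, with $N=2^n$, Gosset, Kliuchnikov, Mosca and Russo [7] decide whether the T-count is at most $k$ in time $N^k\,\mathrm{poly}(k,N)$. They left open whether time $\mathrm{poly}(k,N)$ is possible. Mosca and Mukhopadhyay [14] gave a heuristic that achieves this under unproved assumptions. For two qubits there are a fast algorithm without a guarantee of optimality [11], tables of optimal circuits [5], and an efficient optimal algorithm for the different gate set Clifford+CS [6].

We show that the answer is negative unless NP = ZPP, even for $64\times64$ matrices. The precise statement is Theorem 4.9, and Table 1 places it in context. To our knowledge, it is the first hardness result for the exact T-count with a bounded number of qubits, or with the matrix as input.

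| Number of qubits | Input | Computing the T-count |
|---|---|---|
| $1$ | matrix or circuit | polynomial time [7, 10, 13] |
| $2$ to $5$ | matrix or circuit | open |
| any fixed $n\ge6$ | matrix or circuit | **NP-hard under randomized reductions** |
| unbounded | circuit | NP-hard [20], co-NQP-hard [9] |

*Table 1: The complexity of the T-count. The third row is proved here.*

The earlier hardness proofs [9, 20] rest on the difficulty of finding out what a wide circuit computes. That difficulty disappears when the matrix is given. The NP-completeness of Clifford synthesis [8] also needs a growing number of qubits, as does the connection between T-count and Reed–Muller decoding [1]. In group theory, Myasnikov, Nikolaev and Ushakov [15] showed that bounding word length can be NP-complete in a fixed linear group. Their generators are designed to encode a computation, whereas ours are prescribed.

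Our reduction starts from 4-colouring circle graphs [19], which amounts to distributing push and pop operations among four stacks [3]. We simulate the stacks in a 16-dimensional invariant subspace. On its complement, the unitary performs a long random sequence of rotations that acts as a clock. A colouring lets a circuit operate the stacks with the same $T$ gates that drive the clock.

The difficulty is the converse. A competing circuit need not respect our subspaces, and its spare $T$ gates can produce a huge number of intermediate configurations. We do not classify these. Instead, we use denominators, in the manner of Kliuchnikov and Schönnenbeck [11, 12], to show that a nearly optimal circuit is determined by the clock and a short *transcript*. If one transcript serves many choices of the random data, then a matrix identity holds on a large product set. A colouring can be read off from this identity.

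Section 2 fixes notation and establishes the basic properties of Pauli rotations. Section 3 constructs the unitary and turns colourings into circuits. Section 4 turns circuits into colourings and proves the main theorem. Section 5 lists open questions, and Appendix A contains the postponed proofs.

## 2 Preliminaries

In a product of matrices, later gates stand on the left. We write $N=2^n$. Constants hidden in $O(\cdot)$ may depend on $n$.

### 2.1 Clifford+T Operators and the T-Count

Let $\omega=e^{i\pi/4}$ and $\mathcal R=\mathbb Z[\omega,1/2]$. The *Clifford group* $\mathcal C_n$ is generated by $H$, $S$ and $CZ$, and it contains $\omega I$. The group $\mathcal J_n$ is generated by $\mathcal C_n$ and $T=\mathrm{diag}(1,\omega)$.

For $U\in\mathcal J_n$, the *T-count* $\tau(U)$ is the least number of $T$ gates in an ancilla-free circuit for $U$, up to global phase. The problem COUNT-T asks whether $\tau(U)\le k$. The entries of $U$ are given exactly, $k$ is given in unary, and we count bit operations.

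**Theorem 2.1** (Giles and Selinger [4, Corollary 2]). *For $n\ge4$, an $N\times N$ unitary lies in $\mathcal J_n$ if and only if its entries lie in $\mathcal R$ and its determinant is $1$.*

A *Pauli string* is a tensor product of $I,X,Y,Z$ other than the identity. A *signed Pauli* is a Pauli string or its negative. For a signed Pauli $P$, define the *rotation*
$$R(P)=\tfrac12(I+P)+\tfrac{\omega}{2}(I-P).$$
It has T-count at most $1$, and $T=R(Z)$. For every $C\in\mathcal C_n$,
$$R(P)^2\in\mathcal C_n,\qquad R(-P)=\omega R(P)^{-1},\qquad R(P)\,C=C\,R(C^\dagger PC).$$

The next lemma is a variant of the normal form in [7, Proposition 1].

**Lemma 2.2.** *Let $D\ge1$ and $\tau(U)\le m+D$. Then*
$$U=C\,R(P_{m'})\cdots R(P_1),\qquad m\le m'\le m+D, \tag{1}$$
*for some $C\in\mathcal C_n$ and Pauli strings $P_1,\dots,P_{m'}$.*

*Proof.* Read an optimal circuit gate by gate. A Clifford gate is absorbed into $C$. A $T$ gate is pushed through $C$ and becomes $R(\pm P)$. A minus sign is removed using $R(-P)=\omega R(P)^{-2}\cdot R(P)$, whose left factor is Clifford.

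The global phase lies in $\mathbb Q(\omega)$, and taking determinants shows that it is a root of unity. So it is a power of $\omega$ and is absorbed into $C$. If there are fewer than $m$ rotations, replace $C$ by $CR(P)^{-2}\cdot R(P)R(P)$ as often as needed. ∎

### 2.2 Rotations Modulo a Prime

The element $\delta=1-\omega$ generates the only prime of $\mathbb Z[\omega]$ above $2$, and $\sqrt2$ is a unit times $\delta^2$. Let $\mathcal O$ be the localization of $\mathbb Z[\omega]$ at this prime. Its residue field is $\mathbb F_2$. Put
$$\Lambda_1=\mathcal O|0\rangle+\mathcal O|+\rangle,\qquad \Lambda=\Lambda_1^{\otimes n}.$$
This is the Barnes–Wall lattice with extended scalars. Its relation to the Clifford group is classical [16] and was applied to synthesis in [11, 12].

Call a matrix *integral* if it maps $\Lambda$ into itself. An integral matrix has a *reduction*, which acts on $\Lambda/\delta\Lambda\cong\mathbb F_2^N$.

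**Lemma 2.3.** *Clifford operators are integral. For a signed Pauli $P$, both $\delta R(P)$ and $\delta R(P)^{-1}$ are integral, with the same reduction $E_P=E_{-P}$. Moreover:*

- *(a) $\operatorname{im}E_P=\ker E_P$, and this space has dimension $N/2$.*
- *(b) If $P$ and $Q$ anticommute, then $\operatorname{im}E_P\cap\operatorname{im}E_Q=0$.*
- *(c) If $P$ and $Q$ commute, then $\operatorname{rank}E_PE_Q\le N/4$.*
- *(d) If $Q\ne\pm P$, then $\dim(\operatorname{im}E_P\cap\operatorname{im}E_Q)\le N/4$.*

The proof is a short calculation, given in Appendix A.1.

A word $\xi=R(P_k)\cdots R(P_1)$ is *alternating* if consecutive Paulis anticommute. By (a) and (b), the reduction of $\delta^k\xi$ then satisfies
$$\operatorname{im}=\operatorname{im}E_{P_k},\qquad \ker=\ker E_{P_1},\qquad \operatorname{rank}=N/2. \tag{2}$$
The same holds if some of the factors are inverted.

**Lemma 2.4.** *Let $\xi\ne\xi'$ be matrices given by alternating words of the same length in Pauli strings. Then $\operatorname{rank}(\xi-\xi')\ge N/2$.*

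*Proof.* Cancelling common factors at either end does not change the rank. So assume that the words have length $k\geq 1$, different first letters and different last letters. Let $A,A'$ be the reductions of $\delta^k\xi,\delta^k\xi'$.

The map $v\mapsto Av$ sends $\ker(A-A')$ into $\operatorname{im}A\cap\operatorname{im}A'$, and its kernel is $\ker A\cap\ker A'$. By (2) and Lemma 2.3(d), both intersections have dimension at most $N/4$. Hence $\operatorname{rank}(A-A')\ge N/2$. Reduction cannot increase rank, so the claim follows. ∎

We also need that signs can be recovered from a single-qubit word. The proof is in Appendix A.2.

**Lemma 2.5.** *Let $q_1,\dots,q_k$ alternate between $X$ and $Z$. The matrices $R(a_kq_k)\cdots R(a_1q_1)$, for $a\in\{\pm1\}^k$, are pairwise distinct.*

### 2.3 Chord Diagrams

A *chord diagram* is a sequence in which each of $q$ symbols, the *chords*, occurs exactly twice. Two chords *cross* if they occur in the order $x\,y\,x\,y$ or $y\,x\,y\,x$. A *4-colouring* assigns colours in $\{1,2,3,4\}$ so that crossing chords get different colours.

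**Theorem 2.6** (Unger [19]). *Deciding whether a chord diagram has a 4-colouring is NP-complete.*

Unger states this for circle graphs, the crossing graphs of chord diagrams. A diagram for a given circle graph can be found in polynomial time [18].

## 3 A Clifford+T Unitary for a Chord Diagram

**Intuitions.** Give each chord $x$ a random single-qubit unitary $g_x$. Apply $g_x$ at the first occurrence of $x$ and $g_x^{-1}$ at the second, on a qubit chosen by the colour of $x$. If chords of equal colour never cross, everything cancels. The unitary we construct records this cancellation, but not the colouring.

A circuit could try to obtain the cancellation by letting $g_x$ act on some unintended subspace. To prevent this, we add *anchors*, which are random unitaries that are never undone. The action of each chord will have to commute with them, which leaves exactly four qubits for it to use.

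**Technical Details.** Fix $n\ge6$. Call the first qubit the *target* and the others *controls*. For $y\in\{0,1\}^{n-1}$, the subspace $\mathbb C^2\otimes|y\rangle$ is a *track*. It is *active* if $y_1=1$ and *passive* otherwise.

Choose two active tracks and six passive tracks. These are the *work tracks*, and their sum $\Omega$ has dimension $16$. The others are the *clock tracks*, and their sum is $\mathcal G$. Since $N\ge64$,
$$\dim\Omega<N/2\qquad\text{and}\qquad \text{there are at least } N/4+1 \text{ clock tracks}. \tag{3}$$

By a fixed bijection of computational bases, write
$$\Omega=\Omega_1\oplus\Omega_2\oplus\Omega_3\oplus\Omega_4,\qquad \Omega_j=\mathbb C^2\otimes\mathbb C^2 .$$
For $g\in U(2)$, let $[g]^1_j$ act as $g\otimes I$ on $\Omega_j$, and let $[g]^2_j$ act as $I\otimes g$ on $\Omega_j$. Both act as the identity on the other three summands.

Let $\ell$ be a multiple of $8$. Put $p_t=X$ for odd $t$ and $p_t=Z$ for even $t$. For $a\in\{\pm1\}^\ell$, define
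$$w(a)=R(a_\ell p_\ell)\cdots R(a_1p_1),\qquad g(a)=w(\mathbf 1)^{-1}w(a),\qquad a^*=(-a_\ell,\dots,-a_1),$$
where $\mathbf 1$ is the all-ones string. Since $H$ exchanges $X$ and $Z$, and $\omega^\ell=1$,
$$H\,w(a^*)\,H=w(a)^{-1},\qquad \det w(a)=1. \tag{4}$$

For $a,b\in\{\pm1\}^\ell$, the *window* $W(a,b)$ is the product of the rotations about the signed Paulis
$$p_t\otimes\mathrm{diag}(b_t,a_t)\otimes I,\qquad t=1,\dots,\ell.$$
It acts as $w(a)$ on each active track and as $w(b)$ on each passive track.

An *event* with value $a$ consists of two windows:

| Event | First window | Second window |
|---|---|---|
| push | $W(a,\mathbf 1)$ | $W(\mathbf 1^*,\mathbf 1^*)$ |
| pop | $W(\mathbf 1,\mathbf 1)$ | $W(a^*,\mathbf 1^*)$ |

Given a diagram $\Delta$ with $q$ chords, read it from left to right and list events as follows.

- At the first occurrence of $x$, push $x$. Then push four new variables $z_{x,1},\dots,z_{x,4}$, the *anchors*. The anchor $z=z_{x,j}$ has *index* $j(z)=j$.
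- At the second occurrence of $x$, pop $x$.

There are $5q$ variables and $6q$ events, so there are $m=12q\ell$ rotations. A *sample* $\mathbf a$ gives each variable a value in $\{\pm1\}^\ell$.

Let $G_t$ be the action on $\mathcal G$ of the first $t$ rotations. On each clock track it is an alternating word $R(\pm p_t)\cdots R(\pm p_1)$. Only the signs on active tracks depend on the sample.

**Definition 3.1.** The unitary $U(\mathbf a)$ acts on $\mathcal G$ as $G_m$. It acts on $\Omega$ as
$$\prod_z\,[g(a_z)]^1_{j(z)},$$
where $z$ runs over the anchors in order of time.

**Lemma 3.2.** *We have $U(\mathbf a)\in\mathcal J_n$. Its matrix, and a circuit for it, can be computed in time polynomial in $m$.*

*Proof.* By definition, $U(\mathbf a)=A_r\cdots A_1$ with $r=O(m)$, where each $A_i$ is a rotation or its inverse on a two-dimensional coordinate subspace. This gives the matrix. By (4), its determinant is $1$.

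Let $\Theta=\mathrm{diag}(\omega,1,\dots,1)$ and $\omega^{e_i}=\det(A_i\cdots A_1)$, with $e_0=0$. Then $U(\mathbf a)$ is the product of the matrices $\Theta^{-e_i}A_i\Theta^{e_{i-1}}$. These have determinant $1$ and come from a fixed finite set. By Theorem 2.1, each has a fixed circuit. ∎

**Proposition 3.3.** *There is a constant $c_0$, depending only on $n$, with the following property. If $\Delta$ has a 4-colouring, then $\tau(U(\mathbf a))\le m+c_0q$ for every sample $\mathbf a$.*

*Proof.* Let $H_\Omega$ apply $H$ to each work track and fix $\mathcal G$. In each event, place $H_\Omega$ before and after the second window. By (4), a push then acts as $g(a)$ on the two active work tracks, and a pop acts there as $g(a)^{-1}$. Both act as the identity on the six passive work tracks.

Let $\chi$ be a 4-colouring. Conjugate each event by a permutation of the basis of $\Omega$, chosen so that:

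- the push and pop of a chord $x$ act on $\Omega$ as $[g(a_x)^{\pm1}]^2_{\chi(x)}$;
- the push of an anchor $z$ acts on $\Omega$ as $[g(a_z)]^1_{j(z)}$.

Eight fixed permutations suffice. They can be made even by exchanging two basis vectors of the passive work tracks.

Chord factors commute with anchor factors and with chord factors of other colours. The chords of one colour do not cross, so their factors are properly nested and cancel. The circuit thus acts correctly on $\Omega$, and it acts as $G_m$ on $\mathcal G$.

The windows cost at most $m$. The remaining $O(q)$ gates come from a fixed finite set of matrices over $\mathcal R$ with determinant $1$. By Theorem 2.1, each has bounded T-count. ∎

## 4 From Short Circuits to Colourings

**Overview.** We show that a circuit with at most $D$ spare $T$ gates must follow the clock closely. It is alternating except at $O(D)$ places (Lemma 4.1), and at each time it differs from the clock by one of $2^{O(D)}$ isometries (Lemma 4.2). Between the exceptional places it has no freedom (Lemma 4.3). So it is described by the sample and a transcript of $O(D^2)$ bits.

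Proposition 4.8 shows that, if there is no colouring, each transcript serves only a tiny fraction of the samples. A union bound finishes the proof.

**Technical Details.** Let $D\ge q$ be an integer that is sufficiently large in terms of $n$. Set
$$L=8D^2\lceil\log_2D\rceil,\qquad \ell=(2ND+1)L,\qquad\text{so that}\quad m=O(qD^3\log D).$$
A *short circuit* for $U=U(\mathbf a)$ is an expression (1). For such a circuit, put $V_t=R(P_t)\cdots R(P_1)$. Call $t$ a *break* if $P_t$ and $P_{t+1}$ commute.

**Lemma 4.1.** *A short circuit has at most $2ND$ breaks.*

*Proof.* Let $r=N/4+1$. For an invertible matrix $A$ over $\mathbb Q(\omega)$, let $\kappa(A)$ be the least integer $e$ such that $\delta^e\bigwedge^rA$ maps $\bigwedge^r\Lambda$ into itself. Then $\kappa$ is subadditive, $\kappa(C)\le0$ for Cliffords, and $\kappa(R(P))\le r$.

If $P$ and $Q$ commute, the reduction of $\delta^2R(P)R(Q)$ has rank less than $r$ by Lemma 2.3(c). Its $r$-th exterior power therefore vanishes, and $\kappa(R(P)R(Q))\le2r-1$. If there are $\beta$ breaks, at least $\beta/2$ of them have the same parity, and these involve disjoint pairs of rotations. Hence
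$$\kappa(U)\le r(m+D)-\beta/2.$$

For a lower bound, let $\Lambda'$ be the lattice with basis $|0\rangle\otimes|y\rangle$, $|+\rangle\otimes|y\rangle$, over all $y$. Then $\delta^{2n}\Lambda\subseteq\Lambda'\subseteq\Lambda$. By (2), applied to one qubit, the block of $U$ on each clock track has an entry of valuation $-m$ in this basis.

By (3), we can choose one such entry in each of $r$ clock tracks. They form a diagonal minor of valuation $-rm$. Thus $\kappa(U)\ge r(m-2n)$, and $\beta\le2r(D+2n)\le2ND$. ∎

For $0\le t\le m$, define the isometry
$$B_t=V_t\,G_t^{-1}\colon\ \mathcal G\to\mathbb C^N.$$
It measures how the circuit differs from the clock at time $t$.

**Lemma 4.2.** *All the isometries $B_t$ lie in a set of size $2^{O(D)}$ that depends only on $n$ and $D$.*

*Proof.* We claim that $\delta^DB_t(\Lambda_1\otimes|y\rangle)\subseteq\Lambda$ for each clock track $y$. This is clear for $t=0$. Observe that $\delta^{m'-t}V_tU^{-1}$ is integral. This settles $t=m$, since $B_m$ is the restriction of $V_mU^{-1}$.

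Let $0<t<m$. Write the action of $U$ on the track as $h''h'$, where $h'$ consists of the first $t$ rotations. By (2), there are $u',u''\in\Lambda_1$ such that
$$e'=\delta^th'u'\qquad\text{and}\qquad e''=\delta^{m-t}(h'')^{-1}u''$$
reduce to nonzero vectors of $\operatorname{im}E_{p_t}$ and $\operatorname{im}E_{p_{t+1}}$ respectively. By Lemma 2.3(b), $e'$ and $e''$ form a basis of $\Lambda_1$. Now
$$B_t(e'\otimes|y\rangle)=\delta^tV_t(u'\otimes|y\rangle)\in\Lambda,$$
$$B_t(e''\otimes|y\rangle)=\delta^{m-t}V_tU^{-1}(u''\otimes|y\rangle)\in\delta^{-D}\Lambda.$$
This proves the claim.

It follows that the entries of $2^{D+n}B_t$ in the computational basis lie in $\mathcal O\cap\mathcal R=\mathbb Z[\omega]$. The Galois group of $\mathbb Q(\omega)$ commutes with complex conjugation, so every Galois conjugate of $B_t$ is an isometry. All conjugates of these entries therefore have modulus at most $2^{D+n}$. The same bound holds for their integer coefficients in the basis $1,\omega,\omega^2,\omega^3$. This leaves $2^{O(D)}$ matrices. ∎

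Fix times $s<t\le m$ and isometries $B,B'\colon\mathcal G\to\mathbb C^N$. A *piece* for a sample is the matrix $\xi$ of an alternating word of length $t-s$ in Pauli strings such that
$$\xi B=B'G_tG_s^{-1}. \tag{5}$$
If a short circuit has no break strictly between $s$ and $t$, then $V_tV_s^{-1}$ is a piece, with $B=B_s$ and $B'=B_t$.

**Lemma 4.3.** *Fix $s,t,B,B'$.*

- *(a) A sample has at most one piece. It depends only on the signs at times $s+1,\dots,t$, and it maps $(B\mathcal G)^\perp$ onto $(B'\mathcal G)^\perp$.*
- *(b) If two samples have different signs at these times and both have pieces, then the pieces differ on $(B\mathcal G)^\perp$.*

*Proof.* (a) Two solutions of (5) agree on $B\mathcal G$, which has codimension $16<N/2$. They are equal by Lemma 2.4. A piece is unitary and maps $B\mathcal G$ onto $B'\mathcal G$, so it matches the orthogonal complements.

(b) Let $\xi,\xi'$ be the two pieces. The two values of $G_tG_s^{-1}$ agree on passive tracks. They differ on active tracks, by Lemma 2.5. There are $N/4-2$ active clock tracks, so the restriction of $\xi-\xi'$ to $B\mathcal G$ is nonzero and has rank at most $N/2-4$. By Lemma 2.4, $\xi-\xi'$ has rank at least $N/2$. It therefore cannot vanish on $(B\mathcal G)^\perp$. ∎

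Cut the value of each variable into $2ND+1$ consecutive *blocks* of length $L$. In each event of that variable, a block determines the active signs during one time interval $(s,s+L]$. All these intervals are disjoint.

A block is *clean* if none of its intervals has a break $t$ with $s<t<s+L$. Each break spoils at most one block. By Lemma 4.1, every variable has a clean block, and we *select* the first one.

**Definition 4.4.** The *marked times* of a short circuit are $0$, $m$, the breaks before $m$, and the endpoints of the intervals of the selected blocks. Its *transcript* consists of:

- the set of breaks;
- the isometries $B_t$ at all marked times;
- the *tail* $C\,R(P_{m'})\cdots R(P_{m+1})$.

**Lemma 4.5.** *There is an integer $c$, depending only on $n$, such that at most $2^{(c-1)D^2}$ transcripts occur over all samples.*

*Proof.* There are at most $(m+D+1)^{2ND}=2^{O(D\log D)}$ sets of breaks. The breaks determine the $O(D)$ marked times. Lemma 4.2 gives $2^{O(D)}$ choices for each isometry, and there are $2^{O(D)}$ tails. ∎

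We need two general lemmas, proved in Appendices A.3 and A.4. The first upgrades an identity on a dense set to an identity on a product set. Its proof uses the induction of Schwartz and Zippel [17].

**Lemma 4.6.** *Let $X_1,\dots,X_r$ be nonempty finite sets, let $u_i\colon X_i\to\mathbb C^d$, and let $\Phi$ be a multilinear map on $(\mathbb C^d)^r$. Suppose that*
$$\Phi(u_1(b_1),\dots,u_r(b_r))=0$$
*for a fraction at least $\alpha>0$ of the tuples in $\prod X_i$. Then it holds on all of $\prod Y_i$, for some $Y_i\subseteq X_i$ with $|Y_i|\ge(\alpha/2r)^{d+1}|X_i|$.*

**Lemma 4.7.** *Let $h\geq1$, and let $\mathcal A$ be a set of $N\times N$ unitaries over $\mathcal R$ such that $\delta^hA^{\pm1}$ is integral for each $A\in\mathcal A$. Let $V$ be a subspace defined over $\mathbb Q(\omega)$ and preserved by $\mathcal A$. If the restrictions to $V$ commute pairwise, then there are only $O(h^N)$ distinct restrictions.*

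**Proposition 4.8.** *Let $\alpha=2^{-cD^2}$. Suppose that, for a fraction at least $\alpha$ of the samples, $U(\mathbf a)$ has a short circuit with one and the same transcript. Then $\Delta$ has a 4-colouring.*

*Proof.* **Freezing the other blocks.** The transcript determines the selected blocks. By averaging, fix all signs outside them so that a fraction at least $\alpha$ of the remaining choices still admit this transcript. Call these choices *good*. A choice gives each variable $x$ a value $b_x\in\{\pm1\}^L$.

Let $X_x$ be the set of values of $b_x$ that occur in good choices. Then $|X_x|\ge\alpha2^L$, and the good choices have density at least $\alpha$ in $\prod X_x$.

**A matrix identity.** The marked times cut the first $m$ rotations into pieces. Number the events $o=1,\dots,6q$, and let $x(o)$ be the variable of event $o$. The selected interval in event $o$ is a single piece. By Lemma 4.3(a), this piece is a function $\xi_o(b_{x(o)})$, defined on $X_{x(o)}$. Every other piece is the same for all good choices.

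For each marked time $t$, fix an isometry $J_t$ from $\Omega$ onto $(B_t\mathcal G)^\perp$, with $J_0$ the inclusion. If the selected interval in event $o$ is $(s,t]$, put
$$f_o(b)=J_t^\dagger\,\xi_o(b)\,J_s\in U(\Omega).$$
The tail maps $B_m\mathcal G$ onto $\mathcal G$, so it maps $(B_m\mathcal G)^\perp$ onto $\Omega$. Restricting (1) to $\Omega$ therefore gives, for all good choices,
$$M_{6q}\,f_{6q}(b_{x(6q)})\,M_{6q-1}\cdots M_1\,f_1(b_{x(1)})\,M_0=\prod_z\,[g_z(b_z)]^1_{j(z)}. \tag{6}$$
Here the $M_o$ are constant unitaries, and $g_z(b)$ is $g$ applied to the string with selected block $b$ and the other signs frozen.

**Passing to a product set.** To a chord $x$ with events $o,o'$, attach the vector $u_x(b)=(1,\ f_o(b)\otimes f_{o'}(b))$. To an anchor $z$ with event $o$, attach $u_z(b)=(f_o(b),\ [g_z(b)]^1_{j(z)})$. These vectors have dimension at most $d=1+16^4$.

The difference of the two sides of (6) is multilinear in them. By Lemma 4.6, equation (6) holds on a whole product $\prod Y_x$, where
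$$|Y_x|\ge(\alpha/10q)^{d+1}\alpha\,2^L=2^{L-O(D^2)}\ge2^{L/2}.$$

**Normalizing.** Choose a base value $b^0_x\in Y_x$ for each variable. Let $\Pi_o$ be the product of the factors to the right of $f_o$ in (6), evaluated at the base values. Put
$$\varphi_o(b)=\Pi_o^{-1}\,f_o(b^0_{x(o)})^{-1}f_o(b)\,\Pi_o .$$
By telescoping, the left side of (6) equals its base value times $\varphi_{6q}\cdots\varphi_1$. Treat the right side in the same way and cancel the common base value. We obtain, on all of $\prod Y_x$,
$$\varphi_{6q}(b_{x(6q)})\cdots\varphi_1(b_{x(1)})=\prod_z\,[\gamma_z(b_z)]^1_{j(z)} \tag{7}$$
for certain $\gamma_z(b)\in U(2)$. Each factor in (7) is the identity at the base value of its variable.

**Each event acts noncommutatively.** Fix $o$, with selected interval $(s,t]$. Up to a fixed conjugation, $\varphi_o(b)$ is the restriction of
$$\rho_b=\xi_o(b^0_{x(o)})^{-1}\xi_o(b)$$
to $(B_s\mathcal G)^\perp$. This subspace is defined over $\mathbb Q(\omega)$, and $\delta^{2L}\rho_b^{\pm1}$ is integral.

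By Lemma 4.3(b), the restrictions are distinct for distinct $b\in Y_{x(o)}$. So there are at least $2^{L/2}$ of them, which exceeds the bound in Lemma 4.7 for large $D$. Hence the matrices $\varphi_o(b)$ do not all commute.

**Reading off the colouring.** For a variable $x$, write $\varphi_x$ for the function $\varphi_o$ at its push. In (7), vary one or two variables and keep the others at their base values.

1. Varying one anchor $z$ gives $\varphi_z(b)=[\gamma_z(b)]^1_{j(z)}$.
2. Varying one chord $x$ shows that its pop contributes $\varphi_x(b)^{-1}$.
3. Varying $x$ and an anchor $z=z_{x,j}$ gives $\varphi_x^{-1}\varphi_z\varphi_x=\varphi_z$.
4. Varying two crossing chords $x,y$ shows that $\varphi_x(b)$ and $\varphi_y(b')$ commute for all $b\in Y_x$ and $b'\in Y_y$.

Noncommuting $2\times2$ unitaries have no common eigenvector, so they generate the algebra $M_2(\mathbb C)$. By item 1, the $\gamma_z(b)$ do not all commute. The differences $\gamma_z(b)-I$ generate, as an algebra without identity, a nonzero ideal of $M_2(\mathbb C)$, and hence all of it.

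Item 3 now shows that $\varphi_x(b)$ commutes with every operator that is $A\otimes I$ on one $\Omega_j$ and zero on the others. Therefore
$$\varphi_x(b)=\bigoplus_{j=1}^4 I\otimes\varphi_{x,j}(b),\qquad \varphi_{x,j}(b)\in U(2).$$

The $\varphi_x(b)$ do not all commute. So we can choose $\chi(x)=j$ such that the $\varphi_{x,j}(b)$ do not all commute. Only scalars commute with all of these. If $y$ crosses $x$, item 4 makes every $\varphi_{y,j}(b')$ a scalar, so $\chi(y)\ne j$. Thus $\chi$ is a 4-colouring. ∎

**Theorem 4.9.** *Fix $n\ge6$ and $0<\varepsilon<1/3$. There is a randomized polynomial-time algorithm that maps a chord diagram $\Delta$ with $q$ chords to an operator $U\in\mathcal J_n$ and an integer $k$. It outputs both the matrix of $U$ and a circuit for $U$, writes $k$ in unary, and has the following properties.*

- *If $\Delta$ has a 4-colouring, then always $\tau(U)\le k$.*
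- *Otherwise, $\tau(U)>k+k^{1/3-\varepsilon}$ with probability at least $1-2^{-q}$.*

*In particular, COUNT-T on $n$ qubits is NP-hard under randomized reductions with one-sided error.*

*Proof.* By adding chords that cross nothing, we may assume that $q$ is large. Let $s=\lceil1/\varepsilon\rceil$ and $D=q^s$. Draw $\mathbf a$ uniformly, and output $U=U(\mathbf a)$ and $k=m+c_0q$. This takes polynomial time by Lemma 3.2. The first property is Proposition 3.3.

Suppose that $\Delta$ has no 4-colouring. If $\tau(U)\le m+D$, then $U$ has a short circuit by Lemma 2.2. By Lemma 4.5 and Proposition 4.8, this happens with probability at most
$$2^{(c-1)D^2}\cdot2^{-cD^2}\le2^{-q}.$$
Finally, $k=O(D^{3+1/s}\log D)$ and $(3+1/s)(1/3-\varepsilon)<1$. So $c_0q+k^{1/3-\varepsilon}\le D$ for large $q$, which gives the second property. The last assertion follows from Theorem 2.6. ∎

**Corollary 4.10.** *Unless NP = ZPP, no deterministic algorithm solves COUNT-T in time polynomial in $N$, $k$ and the size of the input. Under the same hypothesis, for each fixed $n\ge6$, no T-optimal normal form for $\mathcal J_n$ is computable in polynomial time. A bounded-error randomized algorithm for either task would give NP = RP.*

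*Proof.* A T-optimal circuit reveals the T-count. By Theorems 2.6 and 4.9, a deterministic algorithm for either task gives $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence NP = ZPP. A bounded-error algorithm gives $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence NP = RP. ∎

In particular, unless NP = ZPP, the heuristic of [14] cannot be both optimal and polynomial-time on all inputs.

## 5 Conclusion

We have shown that exact T-count minimization is hard on six qubits, where evaluating a circuit and testing equivalence are easy. The proof has three parts. A colouring gives a circuit with few spare $T$ gates. Any such circuit is determined by the random data and a short transcript. A transcript that succeeds often enough yields a colouring.

The cases of two to five qubits remain open. With three colours our construction would fit in five qubits, but 3-colouring circle graphs has a quasi-polynomial algorithm [2], so a different source problem is needed. Our reduction is also randomized, and a deterministic one would seem to require explicit samples that defeat every transcript.

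It is natural to ask whether the additive gap can be made linear, which would exclude an approximation scheme. Finally, our lower bound concerns ancilla-free circuits. With clean ancillas, the clock constrains only a small part of the space, and Lemmas 4.1 and 4.3 no longer apply.

## References

1. M. Amy and M. Mosca. T-count optimization and Reed–Muller codes. *IEEE Trans. Inf. Theory* 65, 2019.
2. Ajaykrishnan E S, R. Ganian, D. Lokshtanov and V. Surianarayanan. A quasi-polynomial time algorithm for 3-coloring circle graphs. *SOSA*, 2026.
3. S. Even and A. Itai. Queues, stacks and graphs. In *Theory of Machines and Computations*, 1971.
4. B. Giles and P. Selinger. Exact synthesis of multiqubit Clifford+T circuits. *Phys. Rev. A* 87, 032332, 2013.
5. A. N. Glaudell, M. Jarret, S. Klein, S. S. Mendelson, T. C. Mooney and M. Tian. High-performance exact synthesis of two-qubit quantum circuits. arXiv:2601.19166, 2026.
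6. A. N. Glaudell, N. J. Ross and J. M. Taylor. Optimal two-qubit circuits for universal fault-tolerant quantum computation. *npj Quantum Inf.* 7, 2021.
7. D. Gosset, V. Kliuchnikov, M. Mosca and V. Russo. An algorithm for the T-count. *Quantum Inf. Comput.* 14, 1261–1276, 2014.
8. S. F. Jørgensen. Clifford synthesis is NP-complete. arXiv:2610.40886, 2026.
9. A. H. Kjelstrøm, A. Pavlogiannis and J. van de Pol. Exact quantum circuit optimization is co-NQP-hard. arXiv:2510.16420, 2025.
10. V. Kliuchnikov, D. Maslov and M. Mosca. Fast and efficient exact synthesis of single qubit unitaries generated by Clifford and T gates. *Quantum Inf. Comput.* 13, 2013.
11. V. Kliuchnikov and S. Schönnenbeck. Multi-qubit circuit synthesis and Hermitian lattices. arXiv:2405.19302, 2024.
12. V. Kliuchnikov and S. Schönnenbeck. Stabilizer operators and Barnes–Wall lattices. arXiv:2404.17677, 2024.
13. K. Matsumoto and K. Amano. Representation of quantum circuits with Clifford and π/8 gates. arXiv:0806.3834, 2008.
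14. M. Mosca and P. Mukhopadhyay. A polynomial time and space heuristic algorithm for T-count. arXiv:2006.12440, 2020.
15. A. Myasnikov, A. Nikolaev and A. Ushakov. Knapsack problems in groups. *Math. Comp.* 84, 2015.
16. G. Nebe, E. M. Rains and N. J. A. Sloane. The invariants of the Clifford groups. *Des. Codes Cryptogr.* 24, 2001.
17. J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM* 27, 1980. R. Zippel. Probabilistic algorithms for sparse polynomials. *EUROSAM*, 1979.
18. J. Spinrad. Recognition of circle graphs. *J. Algorithms* 16, 1994.
19. W. Unger. On the k-colouring of circle-graphs. *STACS*, 1988.
20. J. van de Wetering and M. Amy. Optimising quantum circuits is generally hard. arXiv:2310.05958, 2023.

## A Complementary Proofs

### A.1 Proof of Lemma 2.3

The vector $|1\rangle=\sqrt2|+\rangle-|0\rangle$ lies in $\Lambda_1$. The gate $H$ exchanges $|0\rangle$ and $|+\rangle$. The gate $S$ fixes $|0\rangle$ and sends $|+\rangle$ to $i|+\rangle+\omega^{-1}|0\rangle$. The gate $CZ$ sends $|{+}{+}\rangle$ to $|{+}{+}\rangle-|11\rangle$ and fixes the other three basis vectors. So all Cliffords are integral.

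Let $A_P=(I-P)/\sqrt2$. On one qubit, $A_Z|0\rangle=0$ and $A_Z|+\rangle=|1\rangle$. Thus $A_Z$ is integral, with reduction $|+\rangle\mapsto|0\rangle\mapsto0$.

Every signed Pauli is Clifford-conjugate to $Z$ on the first qubit. Hence $A_P$ is integral, and its reduction $E_P$ satisfies (a). We have
$$\delta R(P)^{\pm1}=\delta I+\frac{\delta(\omega^{\pm1}-1)}{\sqrt2}\,A_P,\qquad A_{-P}=\sqrt2\,I-A_P .$$
The coefficient of $A_P$ in the first formula is a unit, so it reduces to $1$. This proves the assertions about reductions.

If $Q=\pm P$, then (c) follows from (a). Otherwise, a Clifford conjugates $(P,Q)$ to $(Z_1,X_1)$ or to $(Z_1,Z_2)$. In the first case, the two images consist of the vectors with first factor $|0\rangle$ and $|+\rangle$ respectively, so they meet in $0$. In the second case, both their intersection and the image of $E_PE_Q$ consist of the vectors with first two factors $|00\rangle$. This space has dimension $N/4$. Statements (b), (c) and (d) follow. ∎

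### A.2 Proof of Lemma 2.5

Suppose that $a\ne a'$ give equal matrices $h=h'$. After cancelling the common first rotations, we may assume that $a_1'=-a_1$. Write $h=uR(a_1q_1)$ and $h'=u'R(-a_1q_1)$. Then
$$I=h'h^{-1}=u'Cu^{-1},\qquad C=\omega R(a_1q_1)^{-2}\in\mathcal C_1 .$$
If $k=1$, this is impossible because $C\ne I$.

If $k>1$, then $C^{-1}=u'\cdot Cu^{-1}C^{-1}$. The rightmost rotation of $u'$ is about $\pm q_2$. The leftmost factor of $Cu^{-1}C^{-1}$ is an inverse rotation about $\pm Cq_2C^{-1}=\pm Y$, which anticommutes with $q_2$. By (2), $\delta^{2(k-1)}C^{-1}$ has nonzero reduction. This contradicts the integrality of $C^{-1}$. ∎

### A.3 Proof of Lemma 4.6

Let $\theta=\alpha/2r$. Call a nonempty set $Y\subseteq X_i$ *stable* if every subset of size at least $\theta|Y|$ spans, under $u_i$, the same space as $Y$.

A nonempty set that is not stable has a subset of relative size at least $\theta$ with a smaller span. The span can shrink at most $d$ times. So every nonempty $Z\subseteq X_i$ contains a stable set of size at least $\theta^d|Z|$.

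Remove stable sets from $X_i$ in this way until fewer than $\theta|X_i|$ elements remain. Each removed set has size at least $\theta^{d+1}|X_i|$. The products of removed sets are disjoint, and they cover all but a fraction less than $r\theta=\alpha/2$ of the tuples. Hence, on one such product $\prod Y_i$, the map $\Phi$ vanishes for a fraction greater than $r\theta$ of the tuples.

It remains to show that a multilinear map which does not vanish everywhere on a product of $r$ stable sets vanishes on a fraction at most $r\theta$ of it. We use induction on $r$, the case $r=0$ being trivial.

Consider the vectors $v$ for which $\Phi(v,u_2(b_2),\dots,u_r(b_r))$ vanishes on all of $Y_2\times\dots\times Y_r$. They form a subspace that does not contain $u_1(Y_1)$. By stability, fewer than $\theta|Y_1|$ elements of $Y_1$ map into it. For every other $b_1$, the inductive hypothesis bounds the fraction of zeros by $(r-1)\theta$. ∎

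### A.4 Proof of Lemma 4.7

The restrictions are commuting unitaries, so they are simultaneously diagonalizable. The algebra that they generate over $\mathbb Q(\omega)$ therefore has dimension at most $N$ and no nonzero nilpotents. It is a product of number fields $F_i\supseteq\mathbb Q(\omega)$ with $\sum_i[F_i:\mathbb Q(\omega)]\le N$. The restriction of $A\in\mathcal A$ is determined by its components $\lambda_i\in F_i$.

Each $\lambda_i$ is a root of the characteristic polynomial of $A$. Every complex embedding of $F_i$ sends it to an eigenvalue of a Galois conjugate of $A$, which is unitary. So all conjugates of $\lambda_i$ have modulus $1$.

The characteristic polynomials of $\delta^hA^{\pm1}$ have coefficients in $\mathcal O\cap\mathcal R=\mathbb Z[\omega]$. Hence $\delta^h\lambda_i^{\pm1}$ are algebraic integers. The fractional ideal $(\lambda_i)$ thus involves only primes above $\delta$, with exponents of absolute value at most $Nh$. There are at most $N$ such primes in all the $F_i$ together. This gives at most $(2Nh+1)^N$ possible tuples of ideals.

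If two operators give the same tuple of ideals, the ratio of their $i$-th components is an algebraic integer whose conjugates all have modulus $1$. By Kronecker's theorem, it is a root of unity in $F_i$. A field of degree at most $4N$ over $\mathbb Q$ contains a number of roots of unity bounded in terms of $N$. So each tuple of ideals accounts for $O(1)$ restrictions. ∎
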